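\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathcal G}
\newcommand{\lam}{|\lambda|_+}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent {\LARGE\bf
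Realizable closures of mean-field electrodynamics
\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
The question of which expressions for the mean electromotive force are produced by actual flows is studied for the kinematic dynamo with a steady, periodic, incompressible velocity. It is proved that symmetry imposes the only restriction on the mean-field coefficients. The $\alpha$-tensor, the eddy diffusivity tensor and all higher-order and memory coefficients up to any finite order can be prescribed simultaneously and exactly. The realizing flow is a trigonometric polynomial, it is not a small-scale dynamo, and it can be given any cubic point symmetry that the coefficients possess. Nonlocal closures with finitely many relaxation times are approximated on the whole Brillouin zone. In particular, every real number is the isotropic total magnetic diffusivity of a parity-invariant flow with cubic symmetry, so that the negative isotropic diffusivity suggested by Kraichnan occurs in steady flows. The proof combines the triangular structure behind Zeldovich's antidynamo theorem with analytic continuation, which allows a small eddy to respond to the magnetic field at a distant point.
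}\par\vspace{5mm}

\section{Introduction}

Mean-field electrodynamics describes the large-scale magnetic field in a conducting fluid without resolving the eddies that act on it~\cite{KR,Mo,SKR}. Averaging the induction equation leaves one unknown term, the mean electromotive force~$\mathcal E$. A closure is a rule that expresses $\mathcal E$ through the mean field~$\bar B$. The traditional rule is
\begin{equation}\label{eq:traditional}
\mathcal E_i=\alpha_{ij}\bar B_j+\eta_{ijk}\p_k\bar B_j+\cdots,
\end{equation}
where the two tensors describe the $\alpha$-effect and the eddy diffusivity. If the scales are poorly separated, the right hand side is replaced by a convolution in space and time~\cite{BRS,HB,RB}. The symmetry of the flow determines which terms may be present. It does not tell us whether a rule allowed by symmetry is produced by any flow. For a passive scalar this is not always the case, since incompressible stirring can only increase the diffusivity. The realizability problem asks which restrictions of this kind hold for the magnetic field.

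A classical instance of the problem concerns the sign of the diffusivity. Kraichnan~\cite{Kr} argued in 1976 that helicity fluctuations in isotropic, mirror-symmetric turbulence lower the turbulent magnetic diffusivity and may make it negative. For periodic flows the coefficients in~\eqref{eq:traditional} have an exact meaning, and a negative total diffusivity was found numerically by Lanotte et al.~\cite{LNVW} and by Zheligovsky, Podvigina and Frisch~\cite{ZPF}. The latter authors also showed that, under a sign condition on the critical mode, the minimum of the diffusivity over all directions tends to~$-\infty$ at the onset of a small-scale dynamo. Further examples are analyzed in~\cite{ABNZ,DBM}, and a negative diffusivity accompanying an oscillatory $\alpha$-effect is obtained in~\cite{ACZ}. These works concern the least stable direction or selected directions of the wave vector. The rigorous theory of the $\alpha$-effect~\cite{Ch,CSV1,GV,Ro} and recent constructions of fast dynamos such as~\cite{CSV2} establish growth of the field, but they do not describe the set of attainable coefficients. To our knowledge this set was not known even for the two tensors displayed in~\eqref{eq:traditional}, and no steady flow was proved to have a negative total diffusivity that is isotropic in three dimensions.

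In this paper we determine the set of attainable coefficients at every order. The answer is the following:

\begin{center}
\textit{Any finite set of mean-field coefficients that is allowed by symmetry\\ belongs to a steady flow which is not a small-scale dynamo.}
\end{center}

\noindent The last requirement is essential, since growing fluctuations deprive the coefficients of their usual meaning. It is also the main difficulty, because large coefficients call for strong flows. We prove more than the statement above: an entire nonlocal closure with memory can be approximated while its Taylor coefficients are matched exactly.

Realizability problems are familiar from the theory of composites. Milton and Cherkaev~\cite{MC} treated elasticity tensors, and Camar-Eddine and Seppecher~\cite{CS1,CS2} showed that nonlocal energies are limits of local ones. We follow the latter authors in reducing a general law, step by step, to elementary two-point interactions. Their variational tools are not available for the induction operator, which is not self-adjoint. Instead we construct small eddies whose action on the field is exactly triangular, as in Zeldovich's antidynamo theorem~\cite{Ze}. Such an eddy is stable at any amplitude. It can therefore differentiate the surrounding field to high order and, by Runge's theorem, respond to its value at a distant point. Dynamos assembled from small separated eddies go back to Herzenberg~\cite{He}, and action at a distance through polynomial approximation is used in active cloaking~\cite{GMO}. Our last approximation step is the classical production of an $\alpha$-effect by short helical waves~\cite{Ch,Ro}. We prove it in the uniform form needed here.

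Section~\ref{sec:setting} defines the exact closure of a flow and states the results. The construction is carried out in Section~\ref{sec:realization}. A given closure is replaced by a network of point sensors and emitters in Section~\ref{sec:points}, and the geometry of the network is normalized in Section~\ref{sec:straight}. The network is then realized by a local medium in Section~\ref{sec:media}, and the medium by a flow in Section~\ref{sec:waves}. The proofs are completed in Section~\ref{sec:exact}. Section~\ref{sec:conclusion} discusses the scope of the results, and Appendix~\ref{sec:appendix} contains the estimates of a Green function.

\section{The general setting}\label{sec:setting}

Let $\TT=\RR^3/\ZZ^3$, $\Lambda=2\pi\ZZ^3$ and $Z=[-\pi,\pi]^3$, and let $\langle\cdot\rangle$ be the average over~$\TT$. The products $a\cdot b$ and $a^2=a\cdot a$ are bilinear also for complex vectors. We write $[a]$ for the matrix of the map $b\mapsto a\times b$ and put $|a|_+=1+|a|$. A \emph{flow} is a smooth real solenoidal vector field~$u$ on~$\TT$ with zero mean. In units where the period and the molecular diffusivity equal one, the induction equation reads
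\begin{equation}\label{eq:induction}
B_t=\nabla^2B+\nabla\times(u\times B),\qquad \nabla\cdot B=0.
\end{equation}

\subsection{The response kernel of a flow}

We substitute $B=\ee^{iq\cdot x+\lambda t}b(x)$ with periodic~$b$ and write $\nabla_q=\nabla+iq$. The parameters range over the sets
\[
\Omega_\delta=\{(q,\lambda)\in\CC^3\times\CC\mid \Re q\in Z,\ |\Im q|\leqslant\delta,\ \Re\lambda\geqslant-1\},\qquad 0\leqslant\delta\leqslant1.
\]
For $p\in\Lambda\setminus\{0\}$ we have $|\Re q+p|\geqslant|p|/2\geqslant\pi$. Hence on $\Omega_1$
\begin{equation}\label{eq:denominator}
\Re(q+p)^2\geqslant2+\tfrac18|p|^2,\qquad |\lambda+(q+p)^2|\geqslant C^{-1}(\lam+|p|^2).
\end{equation}
Define the Fourier multipliers $G$ and $\Gamma$ on~$\TT$ by
\[
\hat G(p)=\frac1{\lambda+(q+p)^2}\quad (p\ne0),\qquad \hat G(0)=0,\qquad \hat\Gamma(p)=\hat G(p)\,[i(q+p)].
\]
Then $|\hat\Gamma(p)|\leqslant C(\lam+|p|^2)^{-1/2}$. In particular, $\Gamma$ is compact on $L^2=L^2(\TT;\CC^3)$ and $\|\Gamma\|\leqslant C\lam^{-1/2}$. With $b_0=\langle b\rangle$, the first equation in~\eqref{eq:induction} splits into
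\begin{equation}\label{eq:split}
b=b_0+\Gamma(u\times b),\qquad (\lambda+q^2)b_0=iq\times\langle u\times b\rangle.
\end{equation}
It is convenient to allow any smooth real $3\times3$ matrix field $V$ on~$\TT$ in place of~$[u]$. We call such a field a \emph{medium}.

\begin{definition}
A medium $V$ is \emph{stable on $\Omega_\delta$} if $1-\Gamma V$ is invertible on $L^2$ at every point of~$\Omega_\delta$. Its \emph{response kernel} is the matrix function $K_V(q,\lambda)$ given by
\[
K_Vb_0=\bigl\langle V(1-\Gamma V)^{-1}b_0\bigr\rangle,\qquad b_0\in\CC^3.
\]
A flow $u$ is \emph{stable} if $[u]$ is stable on $\Omega_0$, and we write $K_u=K_{[u]}$.
\end{definition}

The kernel $K_u$ is the exact closure of the averaged equation. It is the quantity computed by the test-field method with volume averaging~\cite{ABNZ,Sch}. The tensors in~\eqref{eq:traditional} are its first Taylor coefficients, $(K_u)_{ij}(q,0)=\alpha_{ij}+i\eta_{ijk}q_k+\cdots$, and they agree with those of multiscale theory~\cite{ABNZ,Zh}. Stability at $q=0$ says that the induction operator on periodic fields of zero mean has its spectrum in $\Re\lambda<-1$. Thus a stable flow is not a small-scale dynamo. Moreover, let $q\in Z\setminus\{0\}$ and $\Re\lambda\geqslant-1$. By~\eqref{eq:split}, $\lambda$ is a Bloch eigenvalue of~\eqref{eq:induction} for a stable flow if and only if
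\begin{equation}\label{eq:dispersion}
(\lambda+q^2)b_0=iq\times K_u(q,\lambda)b_0\quad\mbox{for some}\quad b_0\ne0,\quad q\cdot b_0=0.
\end{equation}

\begin{remark*}
We often use the following consequence of compactness and the Neumann series. Let $M$ be a norm-continuous operator function on~$\Omega_\delta$ that tends to zero uniformly as $|\lambda|\to\infty$. If $1-M$ is invertible everywhere, then its inverse is bounded, and this property persists under uniformly small perturbations of~$M$. If $\delta>0$ and invertibility is known only on~$\Omega_0$, then it holds on $\Omega_{\delta'}$ for some $\delta'>0$. In particular, the kernel of a stable flow is holomorphic near the origin.
\end{remark*}

We denote by $\gamma(x)=\gamma(x;q,\lambda)$ the periodic convolution kernel of~$\Gamma$. It is a skew-symmetric matrix. The next assertion is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{pro:green}
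The following holds uniformly on $\Omega_1$.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] For $0<d\leqslant1$ the function $\gamma$ extends holomorphically to the points $x\in\CC^3$ with $\dist(\Re x,\ZZ^3)>d$ and $|\Im x|<d/2$, and there $|\gamma|\leqslant C_d\lam^{-1}$. The extension is continuous in $(q,\lambda)$ and holomorphic in the interior of~$\Omega_1$.
\item[\rm(ii)] For real unit vectors $\nu$ and $0<\rho\leqslant1/2$,
\[
|\rho^2\gamma(\rho\nu)|\leqslant C,\qquad \Bigl|\rho^2\gamma(\rho\nu)+\frac1{4\pi}[\nu]\Bigr|\leqslant C\rho\lam.
\]
\end{enumerate}
\end{proposition}

\subsection{Closures allowed by symmetry}

Let $\GG$ be a subgroup of the cubic group $\mathrm O_h$ of signed permutation matrices. The trivial subgroup is allowed. An element $g\in\GG$ acts on vector fields by $(U_gb)(x)=gb(g^{-1}x)$ and on media by $V^g=(\det g)U_gVU_g^{-1}$, so that $[u]^g=[U_gu]$. A flow with $U_{-1}u=u$ is called parity-invariant. The identity $[ga]=(\det g)g[a]g^{-1}$ gives $\Gamma(gq,\lambda)U_g=(\det g)U_g\Gamma(q,\lambda)$. Hence the kernel of a $\GG$-invariant flow satisfies
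\begin{equation}\label{eq:symmetry}
K(-\bar q,\bar\lambda)=\overline{K(q,\lambda)},\qquad K(gq,\lambda)=(\det g)\,gK(q,\lambda)g^{-1},\quad g\in\GG.
\end{equation}
The first relation just says that the Taylor coefficients with respect to $iq$ and $\lambda$ are real.

\begin{definition}
An \emph{admissible closure} is a matrix function on $\Omega_0$ of the form
\[
P(q,\lambda)=P_0(q)+\sum_{j=1}^J\frac{P_j(q)}{\lambda+\mu_j},\qquad J\geqslant0,\quad \mu_j>1,
\]
where each $P_j$ is smooth, has compact support in the interior of~$Z$ and satisfies~\eqref{eq:symmetry}.
\end{definition}

No sign or size condition is imposed on the matrices $P_j$. The numbers $1/\mu_j$ are relaxation times.

\begin{theorem}\label{thm:main}
For every admissible closure $P$, every $N\in\mathbb N$ and every $\ve>0$ there exists a stable $\GG$-invariant flow~$u$, which is a trigonometric polynomial, such that
\begin{enumerate}\itemsep=0ex
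\item[\rm(i)] $|K_u-P|\leqslant\ve\lam$ on $\Omega_0$;
\item[\rm(ii)] $K_u$ and $P$ have the same Taylor polynomial of order $N$ at $(q,\lambda)=(0,0)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:jets}
A matrix polynomial in $(q,\lambda)$ of degree at most $N$ is the $N$th order Taylor polynomial of the kernel of a stable $\GG$-invariant flow if and only if it satisfies~\eqref{eq:symmetry}. In particular, every pair of real tensors $(\alpha_{ij},\eta_{ijk})$ belongs to a stable flow.
\end{corollary}

The growth rates of the unaveraged equation can be prescribed as well.

\begin{corollary}\label{cor:growth}
Let $\varphi$ be a smooth, real, even function with compact support in the interior of~$Z$, and put $\sigma(q)=(\varphi(q)-1)|q|^2$. For every $N\in\mathbb N$ and $\ve>0$ there is a stable parity-invariant flow with the following properties for all $q\in Z\setminus\{0\}$. Every Bloch eigenvalue of~\eqref{eq:induction} with $\Re\lambda\geqslant-1$ satisfies
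\[
|\lambda-\sigma(q)|\leqslant\min\{\ve,\,C|q|^{N+2}\},
\]
where $C$ does not depend on~$q$, and such an eigenvalue exists whenever $\sigma(q)>-1+\ve$. If $\varphi$ is $\mathrm O_h$-invariant, then the flow can be chosen $\mathrm O_h$-invariant.
\end{corollary}

Taking $\varphi=1-\eta_*$ near the origin, we obtain the following special case.

\begin{corollary}\label{cor:negative}
For every $\eta_*\in\RR$ and $N\in\mathbb N$ there is a stable $\mathrm O_h$-invariant flow whose leading Bloch eigenvalues are $\lambda=-\eta_*|q|^2+O(|q|^{N+2})$ as $q\to0$. For $\eta_*<0$ this flow has no $\alpha$-effect and no small-scale dynamo, but it amplifies all sufficiently long waves, in every direction.
\end{corollary}

\section{Realization of closures by steady flows}\label{sec:realization}

The exact matching in Theorem~\ref{thm:main} will come from a fixed point argument. For this reason the whole construction is performed for a family of closures in which the $P_j$ depend affinely on a parameter $\theta$ from a closed ball $\Theta\subset\RR^d$. The gains, media and flows constructed below then depend affinely on~$\theta$. All other choices are independent of~$\theta$, and all estimates are uniform in it. We suppress $\theta$ until Section~\ref{sec:exact}. Constants in $O$-terms never depend on $(q,\lambda)$.

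\subsection{Realization via point feedback}\label{sec:points}

A \emph{channel} is a tuple $(x,y,a,a',c)$ formed by points $x,y\in\RR^3$, real unit vectors $a$, $a'$ and a real \emph{gain}~$c$. It reads the component $a'\cdot B$ at the sensor~$y$ and applies an electromotive force along~$a$ at the emitter~$x$, and this is repeated periodically. A \emph{network} is a finite family of channels with $y_j-x_l\notin\ZZ^3$ for all $j$ and~$l$. For a network, the product $Vb$ is replaced by the feedback
\[
\sum_js_ja_j\delta_{x_j},\qquad s_j=c_j\ee^{iq\cdot(y_j-x_j)}a_j'\cdot b(y_j).
\]
The equation $b=b_0+\Gamma Vb$ becomes the finite system $s=Rb_0+Ms$, where
\begin{equation}\label{eq:network}
(Rb_0)_j=c_j\ee^{iq\cdot(y_j-x_j)}a_j'\cdot b_0,\qquad
M_{jl}=c_j\ee^{iq\cdot(y_j-x_j)}a_j'\cdot\gamma(y_j-x_l)a_l.
\end{equation}
Note that $M=O(\lam^{-1})$. The network is stable on $\Omega_\delta$ if $1-M$ is invertible there, and its kernel is the map $b_0\mapsto\sum_js_ja_j$. As $\det(1-XY)=\det(1-YX)$, stability and the kernel depend only on the feedback as an operator on~$b$, and not on the way it is factorized.

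The image of a channel under $g\in\GG$ is $(gx,gy,ga,ga',(\det g)c)$. A network is \emph{symmetric} if it consists of the images of a family of \emph{generating} channels, one for each generating channel and each $g\in\GG$.

\begin{proposition}\label{pro:points}
Let $P$ be an admissible closure, $N\in\mathbb N$ and $\ve>0$. Then there are $\delta>0$ and a symmetric network, stable on~$\Omega_\delta$ and with $a_j\times a_j'\ne0$ for all~$j$, whose kernel $K$ has the following properties: $|K-P|\leqslant\ve$ on $\Omega_0$, and the derivatives of $K-P$ of order at most~$N$ at the origin are bounded by~$\ve$.
\end{proposition}

\begin{proof}
We first realize $P$ exactly by a feedback between finitely many Fourier modes. Here $q$ is real. Let $S_j\subset\Lambda$ consist of the six vectors of length $2\pi j$ on the coordinate axes, and let $S=\{0\}\cup S_1\cup\dots\cup S_J$. Choose a smooth $\mathrm O_h$-invariant function $\chi(q)$ with values in $[0,1]$ and compact support in the interior of~$Z$ that equals one on the supports of all~$P_j$. For $p\in S_j$ put $\xi=q+p$ and $\Pi_p=1-|\xi|^{-2}\xi\otimes\xi$. The matrix $\Sigma_j=\sum_{p\in S_j}\Pi_p$ is positive definite, since the six vectors $\xi$ are not all parallel. Define
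\[
A_{00}=P_0,\qquad A_{0p}=P_j\Sigma_j^{-1},\qquad A_{p0}=\chi\frac{[i\xi]}{|\xi|^2},\qquad A_{pp}=\chi\,(|\xi|^2-\mu_j)\frac{[i\xi]}{|\xi|^2}
\]
for $p\in S_j$, and let all other $A_{pp'}$ vanish. Consider the system
\begin{equation}\label{eq:modes}
\beta_p=\delta_{p0}b_0+\hat\Gamma(p)E_p,\qquad E_p=\sum_{p'\in S}A_{pp'}\beta_{p'},\qquad p\in S.
\end{equation}
Since $[i\xi]^2=|\xi|^2\Pi_p$, it has on $\Omega_0$ the unique solution
\[
\beta_0=b_0,\qquad \beta_p=\frac{\chi\,\Pi_pb_0}{\lambda+\chi\mu_j+(1-\chi)|\xi|^2},\quad p\in S_j.
\]
Therefore $E_0=Pb_0$.

Next we discretize. Let $h=1/m$ with a large integer~$m$ and let $o=(\frac12,\frac12,\frac12)$. The grids $X=h\ZZ^3/\ZZ^3$ and $Y=h(\ZZ^3+o)/\ZZ^3$ are disjoint and $\mathrm O_h$-invariant. Consider the feedback
\[
b\mapsto\sum_{x\in X}\sum_{y\in Y}\delta_x\,C_{xy}(q)b(y),\qquad
C_{xy}=h^6\sum_{p,p'\in S}\ee^{ip\cdot x}A_{pp'}\ee^{-ip'\cdot y}.
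\]
Put $\beta_p=h^3\sum_{y\in Y}\ee^{-ip\cdot y}b(y)$ and define $E_p$ as in~\eqref{eq:modes}. By the Poisson formula the feedback equals $\sum_{p\in S}\sum_{l\in\Lambda}E_p\ee^{i(p+ml)\cdot x}$. For large $m$ the elements of $S$ are incongruent modulo~$m\Lambda$, so its mean is~$E_0$. Separating the term $l=0$ and rescaling the others, we find
\[
\Gamma\sum_{l\in\Lambda}E_p\ee^{i(p+ml)\cdot x}=\ee^{ip\cdot x}\Bigl(\hat\Gamma(p)+h\,\gamma\bigl(mx;h(q+p),h^2\lambda\bigr)\Bigr)E_p.
\]
On $Y$ we have $mx\in o+\ZZ^3$. Hence the $\beta_p$ satisfy~\eqref{eq:modes} with $\hat\Gamma(p)$ replaced by
\[
\hat\Gamma(p)+h\,\gamma\bigl(o;h(q+p),h^2\lambda\bigr).
\]
By Proposition~\ref{pro:green}(i), the added term is $O(h)$ on~$\Omega_0$, and so are its derivatives at the origin. For small $h$ the discrete feedback is thus stable on~$\Omega_0$, and its kernel approximates $P$ in the required sense.

It remains to make the dependence on $q$ that of a network. For $x\in h\ZZ^3$ and $y\in h(\ZZ^3+o)$ put
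\[
c(x,y)=(2\pi)^{-3}\int_ZC_{xy}(q)\ee^{-iq\cdot(y-x)}\,dq.
\]
As $C_{xy}$ is smooth with compact support in the interior of~$Z$, the Fourier series
\[
C_{xy}(q)=\sum_{y'\in y+\ZZ^3}c(x,y')\ee^{iq\cdot(y'-x)}
\]
converges in $C^\infty(Z)$. By construction, $A_{-p,-p'}(-q)=\overline{A_{pp'}(q)}$ and $A_{gp,gp'}(gq)=(\det g)gA_{pp'}(q)g^{-1}$. Hence the matrices $c(x,y)$ are real and $c(gx,gy)=(\det g)g\,c(x,y)g^{-1}$. We retain only the terms with $|y'-x|$ below a large bound. This preserves stability on~$\Omega_0$, the approximation and the $\GG$-invariance.

Now expand each retained matrix in a fixed basis of real matrices $a\otimes a'$ with nonparallel unit vectors $a$ and~$a'$. This gives a network. The union of its images under $\GG$, with all gains divided by~$|\GG|$, is a symmetric network with the same feedback. Its matrix $M$ is defined on~$\Omega_1$, so that it is stable on some $\Omega_\delta$ with $\delta>0$.
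\end{proof}

From now on $\delta$ is fixed. We say that a network or medium that is stable on~$\Omega_\delta$ is \emph{approximable} by systems of a given kind if, for every $\ve>0$, some system of this kind is stable on~$\Omega_\delta$ and the two kernels differ there by at most~$\ve\lam$.

\subsection{Realization via straight networks}\label{sec:straight}

\begin{definition}
A network is \emph{straight} if, for each of its channels, $a_j=a_j'$, this vector is orthogonal to $y_j-x_j$, and the segment $[x_j,y_j]$ does not meet $x_l+\ZZ^3$ for any $l\ne j$.
\end{definition}

\begin{proposition}\label{pro:straight}
The network of Proposition~\ref{pro:points} is approximable by symmetric straight networks.
\end{proposition}

\begin{proof}
We pass the signal of each channel through a weak relay. For each generating channel $(x,y,a,a',c)$ choose a point $z\ne x,y$ on the intersection of the planes $x+a^\perp$ and $y+a'^\perp$.

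We first put these points in general position. Regard the points $x$, $y$, $z$ of all generating channels as independent variables. Let $w_1$ and $w_2$ be two different variables. Let $w_3$ be any variable, $g\in\GG$ and $n\in\ZZ^3$, with $(w_3,g,n)$ different from $(w_1,1,0)$ and $(w_2,1,0)$. Then $w_1$, $w_2$ and $gw_3+n$ are noncollinear outside a null set. Indeed, we may assume that $w_3$ is not the variable~$w_2$. Then $gw_3+n\ne w_1$ almost everywhere, and $w_2$ only has to avoid a line. We move the points slightly so that all these countably many conditions hold, and we adjust $a$ and $a'$ slightly so as to keep $a\perp z-x$ and $a'\perp z-y$. The images are changed accordingly. By Proposition~\ref{pro:green}(i), the resulting changes in~\eqref{eq:network} are uniformly small. We may therefore assume that the given network is in this position.

Choose a unit vector $\nu\perp a$, not parallel to $z-x$, such that $\kappa=\nu\cdot(a\times a')/4\pi\ne0$. Replace the generating channel by the two channels
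\[
(z,\,y,\,a',\,a',\,\rho),\qquad (x,\,z+\rho\nu,\,a,\,a,\,\rho c/\kappa),
\]
and take their images. For small $\rho>0$ the new network is straight. The only emitter that approaches a segment of another channel as $\rho\to0$ is~$z$, together with its images, and $z$ does not lie on $[x,z+\rho\nu]$ by the choice of~$\nu$.

Let $s_j$ be the strength of the emitter at~$x_j$. Write the strength at $z_j$ as $\rho t_j$ for a generating channel and as $(\det g)\rho t_j$ for its image under~$g$. The equations of the new network are
\begin{gather*}
t_j=\ee^{iq\cdot(y_j-z_j)}a_j'\cdot\Bigl(b_0+\sum_l\gamma(y_j-x_l)a_ls_l\Bigr)+O(\rho)|t|,\\
s_j=c_j\ee^{iq\cdot(z_j-x_j)}\omega_jt_j+O(\rho)\bigl(|b_0|+|s|+|t|\bigr),
\end{gather*}
where the remainders are linear in the indicated variables. For a generating channel
\[
\omega_j=\kappa^{-1}\ee^{i\rho q\cdot\nu}\rho^2\,a\cdot\gamma(\rho\nu)a',
\]
and for its image the same expression is evaluated at $g^{-1}q$. By Proposition~\ref{pro:green}(ii), $\omega_j$ is bounded and $\omega_j=1+O(\rho\lam)$.

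If the remainders are dropped, elimination of $t$ gives $s=\omega(Rb_0+Ms)$ with $\omega=\mathop{\rm diag}(\omega_j)$. Since $M=O(\lam^{-1})$, we have $\omega M=M+O(\rho)$. Thus for small $\rho$ the system for $(s,t)$ has a uniformly bounded inverse, and it still has one when the remainders are restored. The vector $s$ differs from that of the original network by $O(\rho\lam)|b_0|$, and the relays contribute $O(\rho)$ to the kernel.
\end{proof}

\subsection{Realization via local media}\label{sec:media}

For a stable medium put $T_V=V(1-\Gamma V)^{-1}=(1-V\Gamma)^{-1}V$. The field $T_Vb$ is supported in $\supp V$ and depends only on the restriction of $b$ to this set. The next proposition is the core of the construction. It shows that a medium supported near the emitter can imitate a straight channel, however far away the sensor is.

Let $e$ and $\tau$ be orthogonal unit vectors, $x_0\in\RR^3$, $y_0=x_0+\ell\tau$ with $\ell>0$, and $0<r<1/4$. Let $D$ be the real ball of radius $r/2$ about~$x_0$, which we also regard as a subset of~$\TT$. Let $U$ and $U'$ be the open $r$-neighborhoods in $\CC^3$ of the segment $[x_0,y_0]$ and of the point~$x_0$, respectively. We use supremum norms on $U$ and~$U'$.

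\begin{proposition}\label{pro:element}
For all $c_0,\ve>0$ there are a real function $f$ and a real solenoidal field~$v$, both smooth and compactly supported in~$D$, with the following properties. For $|c|\leqslant c_0$ the medium $V=cf\,e\otimes e+[v]$ is stable on~$\Omega_1$, and
\begin{equation}\label{eq:element}
\Bigl|\int_Dw\cdot T_Vb\,dx-c\,\ee^{iq\cdot(y_0-x_0)}\bigl(e\cdot w(x_0)\bigr)\bigl(e\cdot b(y_0)\bigr)\Bigr|
\leqslant\ve\lam\|w\|_{U'}\|b\|_U
\end{equation}
for all bounded holomorphic vector fields $w$ on $U'$ and $b$ on~$U$.
\end{proposition}

\begin{proof}
We may assume that $c_0=1$ and $\|w\|_{U'},\|b\|_U\leqslant1$. Put $\beta=e\cdot b$, $\psi=e\cdot w$ and $\p=\tau\cdot\nabla_q$. By the Cauchy estimates, all derivatives of $b$ and $w$ are bounded on the real ball of radius $3r/4$. Whenever an operator on~$\TT$ is applied to these fields, we first multiply them by a fixed cutoff that is supported in this ball and equals one on~$D$.

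\smallskip\noindent\textbf{Analytic continuation.}
The function $\phi(\zeta)=\ee^{i\zeta q\cdot\tau}\beta(x_0+\zeta\tau)$ is holomorphic and uniformly bounded in the $r$-neighborhood of $[0,\ell]$ in~$\CC$. It satisfies
\[
\phi^{(n)}(0)=(\p^n\beta)(x_0),\qquad \phi(\ell)=\ee^{iq\cdot(y_0-x_0)}\beta(y_0).
\]
The $r/2$-neighborhood of $[0,\ell]$ is connected and contains both $0$ and~$\ell$. By Runge's theorem, outside this neighborhood $(\zeta-\ell)^{-1}$ is a uniform limit of polynomials in~$1/\zeta$. By reflection symmetry these can be taken with real coefficients. Cauchy's formula on the boundary of the neighborhood then yields a real polynomial~$Q$, independent of $q$ and~$b$, for which $|(Q(\p)\beta)(x_0)-\phi(\ell)|\leqslant\ve/4$. Next choose a smooth $\chi\geqslant0$ of integral one with sufficiently small support near~$x_0$. Then
\begin{equation}\label{eq:runge}
\Bigl|\int_D\psi\chi\,Q(\p)\beta\,dx-\ee^{iq\cdot(y_0-x_0)}\psi(x_0)\beta(y_0)\Bigr|\leqslant\frac\ve2.
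\end{equation}
The operator $\sum_{l+m=n}(l!\,m!)^{-2}\p^l\circ\chi_n\circ\p^m$ has order $n$, and its leading coefficient is a positive multiple of~$\chi_n$. Moreover, the commutator of $\p$ with a function $\chi_n$ is $\tau\cdot\nabla\chi_n$, which does not involve~$q$. By downward induction on $n$, starting from $n_0=\deg Q$, we find real functions $\chi_n$, supported in $\supp\chi$ and independent of~$q$, such that
\begin{equation}\label{eq:decomposition}
\chi\,Q(\p)=\sum_{n=0}^{n_0}\sum_{l+m=n}\frac1{(l!\,m!)^2}\,\p^l\circ\chi_n\circ\p^m.
\end{equation}

\smallskip\noindent\textbf{The medium.}
Let $\Psi\in C_c^\infty(D)$ be equal to $(e\times\tau)\cdot x$ near $\supp\chi$, and put $v_0=\nabla\Psi\times e$. This field is solenoidal, orthogonal to~$e$ and equal to $\tau$ near $\supp\chi$. For a large parameter $k$ we set, on~$D$,
\[
\varrho=k^{-2n_0-1},\qquad v=\varrho\cos(k\,e\cdot x)\,v_0,\qquad
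f=\sum_{n=0}^{n_0}\Bigl(-\frac{2k^2}\varrho\Bigr)^n\chi_n\cos(nk\,e\cdot x).
\]
The field $v$ is solenoidal and small, whereas $f$ is large.

Write $W=[v]$ and $F=cf\,e\otimes e$. As $v\cdot e=0$ and $\nabla\cdot v=0$, for any vector field $b$ and any function $\phi$ we have
\begin{equation}\label{eq:triangular}
e\cdot\Gamma(e\phi)=0,\qquad e\cdot\Gamma Wb=S(e\cdot b),\qquad W\Gamma(e\phi)=e\,S'\phi,
\end{equation}
where $S=-G\circ(v\cdot\nabla_q)$ and $S'=-(v\cdot\nabla_q)\circ G$. The operators $\Gamma W$, $W\Gamma$, $S$ and $S'$ have $L^2$-norms $O(\varrho)$. Hence $A=(1-\Gamma W)^{-1}$ exists for large~$k$, and $e\cdot Ab=(1-S)^{-1}(e\cdot b)$. Together with the first identity in~\eqref{eq:triangular} this gives $FA\Gamma F=0$. It follows that
\[
1-\Gamma V=(1-\Gamma W)(1-A\Gamma F)
\]
has the inverse $(1+A\Gamma F)A$, whatever the size of~$f$. Thus $V$ is stable on~$\Omega_1$. Using $1+WA\Gamma=(1-W\Gamma)^{-1}$ and the third identity in~\eqref{eq:triangular}, we obtain the exact formula
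\begin{equation}\label{eq:T}
T_Vb=WAb+c\,e\,(1-S')^{-1}f(1-S)^{-1}\beta.
\end{equation}
The first summand is $O(\varrho)$ in~$L^2$.

\smallskip\noindent\textbf{Oscillating arguments.}
For $\phi\in C_c^\infty(D)$ and $\xi\in\RR^3$ we have, on~$D$,
\[
G(\ee^{i\xi\cdot x}\phi)=\ee^{i\xi\cdot x}G_\xi\phi,\qquad
G_\xi\phi=\sum_{p\in\Lambda}\hat G(p)\hat\phi(p-\xi)\ee^{i(p-\xi)\cdot x},
\]
where $\hat\phi$ is the Fourier transform on~$\RR^3$. The same sum without the factors $\hat G(p)$ equals~$\phi$ on~$D$. For $|\xi|\geqslant1$, the bound~\eqref{eq:denominator} gives
\[
|\xi|^2|\hat G(p)|\leqslant C|p-\xi|_+^2,\qquad
\bigl||\xi|^2\hat G(p)-1\bigr|\leqslant C\lam|\xi|^{-1}|p-\xi|_+^3.
\]
Indeed, if $|p-\xi|\leqslant|\xi|/2$, then $|\hat G(p)|\leqslant C|\xi|^{-2}$ and $\bigl||\xi|^2-(q+p)^2\bigr|\leqslant C|\xi|\,|p-\xi|_+$. Otherwise $|\xi|\leqslant2|p-\xi|$, and it suffices that $\hat G$ is bounded. Consequently, for every $s\in\mathbb N$,
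\begin{equation}\label{eq:oscillating}
\bigl\||\xi|^2G_\xi\phi\bigr\|_{C^s(D)}\leqslant C_s\|\phi\|_{C^{s+7}},\qquad
\bigl\||\xi|^2G_\xi\phi-\phi\bigr\|_{C^s(D)}\leqslant C_s\frac{\lam}{|\xi|}\|\phi\|_{C^{s+7}}.
\end{equation}
Also, $G_0$ is uniformly bounded from $C^{s+7}$ to~$C^s$.

\smallskip\noindent\textbf{The limit $k\to\infty$.}
In~\eqref{eq:T}, consider the $n$th summand of~$f$ and expand both inverses in Neumann series. The terms $S'^l(\cdots)S^m$ with $l+m>n$ together contribute $O(k^{2n}\varrho)=O(1/k)$. In the finitely many remaining terms we write the cosines as sums of exponentials. The derivative $v_0\cdot\nabla_q$ commutes with these exponentials, since $v_0\perp e$. By~\eqref{eq:oscillating}, each resulting contribution to $\int w\cdot T_Vb$ is a fixed power of $k$ times an integral
\[
\int_D\ee^{ijk\,e\cdot x}\phi\,dx,\qquad j\in\ZZ,
\]
whose amplitude $\phi\in C_c^\infty(D)$ is bounded in every~$C^s$ uniformly in $k$, $q$ and~$\lambda$. If $j\ne0$, integration by parts shows that the contribution is $O(k^{-\infty})$.

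The value $j=0$ occurs only if $l+m=n$ and all $n$ exponentials taken from~$v$ have the same sign, opposite to the one taken from~$f$. For $n\geqslant1$ there are two such terms for each pair $(l,m)$. In these terms $G$ acts successively at the frequencies $\pm ke,\dots,\pm mke$ and then at $\mp lke,\dots,\mp ke$. By~\eqref{eq:oscillating}, and since $v_0=\tau$ near $\supp\chi_n$, each of the two equals
\[
\frac c2\Bigl(-\frac{2k^2}\varrho\Bigr)^n\Bigl(-\frac\varrho2\Bigr)^n\frac1{(l!\,m!)^2k^{2n}}
\Bigl(\int_D\psi\,\p^l(\chi_n\p^m\beta)\,dx+O(\lam/k)\Bigr).
\]
The factor in front is $\frac12c\,(l!\,m!)^{-2}$. For $n=0$ there is the single term $c\int\psi\chi_0\beta$. Summing by means of~\eqref{eq:decomposition}, we arrive at
\[
\int_Dw\cdot T_Vb\,dx=c\int_D\psi\chi\,Q(\p)\beta\,dx+O(\lam/k).
\]
For large $k$ this and~\eqref{eq:runge} imply~\eqref{eq:element}.
\end{proof}

The elements are now combined by the usual multiple scattering argument~\cite{Fo}.

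\begin{proposition}\label{pro:assembly}
A symmetric straight network that is stable on $\Omega_\delta$ is approximable by media $\alpha+[v]$, where $\alpha$ is a $\GG$-invariant medium with symmetric matrix values and $v$ is a $\GG$-invariant flow.
\end{proposition}

\begin{proof}
Put $e_j=a_j=a_j'$. Fix $r<1/10$ such that $\dist([x_j,y_j],x_l+\ZZ^3)>10r$ for $l\ne j$, and let $D_j$, $U_j$, $U_j'$ be the corresponding sets. For each generating channel take the medium of Proposition~\ref{pro:element} with the gain of this channel and with accuracy~$\ve$. For its image under $g$ take the transformed medium, which satisfies~\eqref{eq:element} for the image channel. Denote these media by~$V_j$ and put $T_j=T_{V_j}$. The sum $V=\sum_jV_j$ is of the required form. Note that a solenoidal field with compact support in a ball has zero mean.

Suppose that $b\in L^2$ solves $b=b_0+\Gamma Vb$, and put $b_j=b_0+\sum_{l\ne j}\Gamma V_lb$. Then $b=b_j+\Gamma V_jb$, and hence $V_jb=T_jb_j$. By Proposition~\ref{pro:green}(i), $b_j$ extends to a bounded holomorphic field on~$U_j$. In the Banach space of tuples $\mathbf b=(b_j)$ of such fields we obtain the equation
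\[
\mathbf b=b_0+\mathcal M\mathbf b,\qquad (\mathcal M\mathbf b)_j(z)=\sum_{l\ne j}\int_{D_l}\gamma(z-x)\,(T_lb_l)(x)\,dx.
\]
For $z\in U_j$ and $l\ne j$, the rows of $\gamma(z-\cdot)$ are holomorphic on~$U_l'$ and are $O(\lam^{-1})$ there. Therefore~\eqref{eq:element} gives $\mathcal M=\mathcal A\mathcal R+O(\ve)$ uniformly on~$\Omega_\delta$, where
\[
(\mathcal R\mathbf b)_l=c_l\ee^{iq\cdot(y_l-x_l)}e_l\cdot b_l(y_l),\qquad
(\mathcal As)_j(z)=\sum_{l\ne j}\gamma(z-x_l)e_ls_l.
\]
The diagonal entries of the matrix $M$ in~\eqref{eq:network} vanish because $\gamma$ is skew-symmetric. Hence $\mathcal R\mathcal A=M$, and $1-\mathcal A\mathcal R$ has the uniformly bounded inverse $1+\mathcal A(1-M)^{-1}\mathcal R$. For small $\ve$, the operator $1-\mathcal M$ is thus uniformly invertible too.

If $b_0=0$, then $\mathbf b=0$, so that $Vb=0$ and $b=0$. As $\Gamma V$ is compact, $V$ is stable on~$\Omega_\delta$. For general $b_0$ we get $\mathcal R\mathbf b=s+O(\ve)|b_0|$, where $s=(1-M)^{-1}Rb_0$. Finally, \eqref{eq:element} with constant $w$ yields
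\[
K_Vb_0=\sum_j\int_{D_j}T_jb_j\,dx=\sum_js_je_j+O(\ve\lam)|b_0|,
\]
and the last sum is the response of the network.
\end{proof}

\subsection{Realization via helical waves}\label{sec:waves}

\begin{proposition}\label{pro:waves}
Let $V=\alpha+[v]$ be a medium as in Proposition~\ref{pro:assembly} that is stable on~$\Omega_\delta$. Then $V$ is approximable by media $[u]$, where $u$ is a $\GG$-invariant flow and a trigonometric polynomial.
\end{proposition}

\begin{proof}
Replacing $\alpha$ and $v$ by their Fourier sums over a large ball, we may assume that both are trigonometric polynomials.

Choose $k_1,\dots,k_6\in\Lambda$ such that the matrices $k_j\otimes k_j$ form a basis of the symmetric matrices and the vectors $gk_j$, $g\in\mathrm O_h$, $j=1,\dots,6$, are pairwise distinct. Both conditions hold outside a proper algebraic set. Let $\GG'$ be a set of representatives of the cosets of $\GG\cap\{\pm1\}$ in~$\GG$, and write $\alpha=|\GG'|\sum_j\alpha_j\,k_j\otimes k_j$. With unit vectors $\nu_j\perp k_j$ and a large integer~$n$ put
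\[
w^j=-\tfrac14|k_j|^2\alpha_j\,\nu_j\times k_j+i\nu_j,\qquad
\tilde w=2n^{1/2}\Re\sum_{j=1}^6\ee^{ink_j\cdot x}w^j.
\]
If $-1\in\GG$, then the $\alpha_j$ are odd functions and $U_{-1}\tilde w=\tilde w$. Thus in all cases the field $\sum_{g\in\GG'}U_g\tilde w$ is $\GG$-invariant. It has the form $n^{1/2}\sum_{k\in\mathcal K}\ee^{ink\cdot x}w_k$, where $\mathcal K$ consists of the distinct vectors $\pm gk_j$, $g\in\GG'$, and $w_k\perp k$, $w_{-k}=\overline{w_k}$. For any vector $b$ we have
\[
w_{-k}\times\bigl(ik\times(w_k\times b)\bigr)=-2(k\cdot b)\Re w_k\times\Im w_k.
\]
After division by $|k|^2$, the pair $\pm k_j$ therefore contributes the matrix $\alpha_jk_j\otimes k_j$, and its images contribute the transformed matrices. By the invariance of~$\alpha$,
\begin{equation}\label{eq:alpha}
\sum_{k\in\mathcal K}[w_{-k}]\frac{[ik]}{|k|^2}[w_k]=\alpha.
\end{equation}
Let $w^{(n)}$ be the orthogonal projection of $\sum_{g\in\GG'}U_g\tilde w$ onto solenoidal fields. The projection changes each $w_k$ by a trigonometric polynomial of fixed degree and of size $O(1/n)$. For large~$n$, the field $u=v+w^{(n)}$ is a $\GG$-invariant flow and a trigonometric polynomial. Put $W=[w^{(n)}]$ and $V_n=[u]$.

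Let $L$ be the projection of $L^2$ onto the frequencies $|p|\leqslant n^{3/4}$, and let $H=1-L$. Then $\|V_n\|=O(n^{1/2})$ and $\|\Gamma H\|=O(n^{-3/4})$, so that $A=\Gamma HV_n$ has norm $O(n^{-1/4})$. The equation $b=b_0+\Gamma V_nb$ is equivalent to $b=(1-A)^{-1}b_L$, where $b_L=Lb$ solves
\begin{equation}\label{eq:schur}
b_L=b_0+\Gamma V_*b_L,\qquad V_*=LV_n(1-A)^{-1}L.
\end{equation}
In addition, $\langle V_nb\rangle=\langle V_*b_L\rangle$.

The operator $W$ couples the range of $L$ only with frequencies of size comparable to~$n$. Hence $LWL=0$, and both $\Gamma HV_nL$ and $LV_n\Gamma H$ have norms $O(n^{-1/2})$. The identity $(1-A)^{-1}=1+A+A(1-A)^{-1}A$ then gives
\[
V_*=L[v]L+LW\Gamma WL+O(n^{-1/2}).
\]
Only opposite wave vectors contribute to $LW\Gamma WL$. For $k\in\mathcal K$ and $|p|\leqslant2n^{3/4}$, the bound~\eqref{eq:denominator} implies
\[
n\hat\Gamma(nk+p)-\frac{[ik]}{|k|^2}=O\Bigl(n^{-1/4}+\frac{|\lambda|}{n^2+|\lambda|}\Bigr)=O\bigl(n^{-1/4}\lam^{1/2}\bigr).
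\]
In view of~\eqref{eq:alpha} we conclude that $V_*=LVL+O(n^{-1/4}\lam^{1/2})$. Since $\|\Gamma\|\leqslant C\lam^{-1/2}$ and $\|\Gamma H\|=O(n^{-3/4})$, every solution of~\eqref{eq:schur} satisfies
\[
\|(1-\Gamma V)b_L-b_0\|\leqslant Cn^{-1/4}\|b_L\|.
\]
The inverse of $1-\Gamma V$ is uniformly bounded on~$\Omega_\delta$. For large $n$ the homogeneous equation thus has only the zero solution, and $V_n$ is stable on~$\Omega_\delta$. Moreover, $b_L=(1-\Gamma V)^{-1}b_0+O(n^{-1/4})|b_0|$, whence $K_u=K_V+O(n^{-1/4}\lam^{1/2})$.
\end{proof}

\subsection{Exact coefficients and growth rates}\label{sec:exact}

Let $\mathcal J$ be the finite dimensional real space of matrix polynomials in $(q,\lambda)$ that have degree at most $N$ and satisfy~\eqref{eq:symmetry}. We denote by $\mathrm jK$ the $N$th order Taylor polynomial of $K$ at the origin.

Every element $\sum_m\lambda^mQ_m(q)$ of $\mathcal J$ equals $\mathrm jP$ for some admissible closure~$P$. Indeed, by the Vandermonde determinant, each $\lambda^m$ with $m\leqslant N$ agrees up to order $N$ with a real linear combination of $(\lambda+2)^{-1},\dots,(\lambda+N+2)^{-1}$. It remains to multiply the $Q_m$ by an $\mathrm O_h$-invariant cutoff that equals one near the origin.

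\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose admissible closures $P^1,\dots,P^d$ whose Taylor polynomials form a basis of~$\mathcal J$, and use this basis to identify $\mathcal J$ with~$\RR^d$. Put $P_\theta=P+\sum_l\theta_lP^l$. Let $\Theta$ be the ball $|\theta|\leqslant\ve_1$, where $\ve_1>0$ is so small that $|P_\theta-P|\leqslant\ve/2$ on~$\Omega_0$.

Apply Proposition~\ref{pro:points} to the family $P_\theta$, which fixes~$\delta$, and then Propositions~\ref{pro:straight}, \ref{pro:assembly} and~\ref{pro:waves}. The set $\Omega_\delta$ contains a complex neighborhood of the origin, on which the kernels of the networks and media are holomorphic. By the Cauchy estimates, the last three steps therefore approximate the Taylor polynomials as well. We obtain an affine family of stable $\GG$-invariant flows~$u_\theta$, each of them a trigonometric polynomial, such that for all $\theta\in\Theta$
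\[
|K_{u_\theta}-P_\theta|\leqslant\tfrac12\ve\lam\quad\mbox{on }\Omega_0,\qquad
|\mathrm jK_{u_\theta}-\mathrm jP_\theta|\leqslant\ve_1.
\]
Here $\mathrm jK_{u_\theta}\in\mathcal J$ by~\eqref{eq:symmetry}. The continuous map $\theta\mapsto\mathrm jP_\theta-\mathrm jK_{u_\theta}$ sends $\Theta$ into itself, so it has a fixed point by Brouwer's theorem. Since $\mathrm jP_\theta=\mathrm jP+\theta$, at this point $\mathrm jK_{u_\theta}=\mathrm jP$. The flow $u_\theta$ has both required properties.
\end{proof}

Corollary~\ref{cor:jets} follows from Theorem~\ref{thm:main}, the description of $\mathcal J$ above and the necessity of~\eqref{eq:symmetry}.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The closure $P=\varphi(q)[iq]$ is admissible for $\GG=\{\pm1\}$, and for $\GG=\mathrm O_h$ if $\varphi$ is invariant under this group. Apply Theorem~\ref{thm:main} with a small $\ve_2$ in place of~$\ve$. On the plane $q^\perp$ we have $[iq]P=\varphi|q|^2$. By~\eqref{eq:dispersion}, the eigenvalues with $\Re\lambda\geqslant-1$ are the zeros of the determinant of the operator
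\[
\lambda-\sigma(q)-[iq](K_u-P)\colon\ q^\perp\to q^\perp.
\]
Any zero satisfies $|\lambda-\sigma(q)|\leqslant\ve_2|q|\,\lam$. For small $\ve_2$ this gives $|\lambda-\sigma(q)|\leqslant C\ve_2|q|<\ve$, with $C$ depending only on~$\varphi$. In particular, $\lambda=O(|q|)$. Property~(ii) then shows that $K_u-P=O(|q|^{N+1})$ at this zero, and hence $\lambda-\sigma(q)=O(|q|^{N+2})$.

Let $\sigma(q)>-1+\ve$. The same estimate shows that no zero lies on the circle $|\lambda-\sigma(q)|=\ve$ if $K_u-P$ is multiplied by any $t\in[0,1]$. At $t=0$ there are two zeros inside the circle, counted with multiplicity. By the argument principle the same is true at $t=1$.
\end{proof}

\begin{remark*}
The choice $\eta_*=0$ in Corollary~\ref{cor:negative} is allowed. On large scales the flow then cancels Ohmic dissipation up to any prescribed order in the wave number, although the molecular diffusivity is fixed and the fields of zero mean on the periodicity cell decay at least like~$\ee^{-t}$.
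\end{remark*}

\section{Conclusion}\label{sec:conclusion}

We have shown that the mean-field coefficients of steady incompressible flows fill the whole space allowed by reality and by the point symmetry of the flow. This holds at every finite order and includes the coefficients that describe memory. Consequently, the induction equation, incompressibility, steadiness and the absence of a small-scale dynamo do not by themselves imply any further identity or inequality for these coefficients. In particular, the positivity of the isotropic eddy diffusivity, which holds for incompressible flows at small magnetic Reynolds number, does not extend to flows of arbitrary strength.

The result has clear limits. The flows are prescribed kinematically, and they solve the Navier--Stokes equations only with a suitably chosen force. They involve several widely separated scales, and the proof gives no useful bound on their amplitude or on the size of the fluctuating field. Nothing is asserted about the coefficients of natural turbulence.

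Restrictions on closures must therefore come from additional information about the flow. It would be of interest to describe the attainable coefficients under a bound on the magnetic Reynolds number, and to find the smallest value of this number at which the isotropic total diffusivity can be negative. Another question is whether the same freedom remains for unforced steady solutions of the Euler equations.

\appendix

\section{Estimates of the periodic Green function}\label{sec:appendix}

Here we prove Proposition~\ref{pro:green}. By~\eqref{eq:denominator} and the Poisson formula,
\[
\gamma(x)=\int_0^\infty\ee^{-\lambda t}\,[\nabla_qh_t(x)]\,dt,
\]
where
\[
h_t(x)=\sum_{p\in\Lambda\setminus\{0\}}\ee^{ip\cdot x-t(q+p)^2}
=\sum_{n\in\ZZ^3}\frac{\ee^{-iq\cdot(x+n)-(x+n)^2/4t}}{(4\pi t)^{3/2}}-\ee^{-tq^2}.
\]

Let $x$ belong to the complex domain in~(i). For $t\geqslant1$, the first series and~\eqref{eq:denominator} show that $\nabla_qh_t$ and its $t$-derivative are $O(\ee^{-2t})$. For $t\leqslant1$ we use the second series. Since
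\[
\Re(x+n)^2\geqslant\tfrac34|\Re x+n|^2\geqslant\tfrac34d^2,
\]
both functions are bounded by a constant depending on~$d$. As $\Re\lambda\geqslant-1$, the integral converges uniformly. This gives the extension, its boundedness and its regularity in $(q,\lambda)$. One integration by parts in $t$ gives the bound $C_d/|\lambda|$, and (i) follows.

Now let $x=\rho\nu$. The same estimates show that all contributions to $\gamma$ are uniformly bounded, except that of the term $n=0$ for $t\leqslant1$. In this term we substitute $t=\rho^2s$ and obtain
\[
\rho^2\gamma(\rho\nu)=-[\nu]\,\ee^{-i\rho q\cdot\nu}\int_0^{\rho^{-2}}\ee^{-\lambda\rho^2s}m(s)\,ds+O(\rho^2),\qquad
m(s)=\frac{\ee^{-1/4s}}{2s(4\pi s)^{3/2}}.
\]
We have $\int_0^\infty m\,ds=1/4\pi$ and $\int_0^\infty s\,m\,ds<\infty$. On the interval of integration, $|\ee^{-\lambda\rho^2s}|\leqslant\ee$ and $|\ee^{-\lambda\rho^2s}-1|\leqslant\ee|\lambda|\rho^2s$. These bounds imply both estimates in~(ii).

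\end{document}
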